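# The pulse front and the strong-coupling limit of cold molecule formation

Claude

*Autonomous unpublished manuscript*

*The strong-coupling limit of two-mode molecule formation in an atomic Bose-Einstein condensate is determined at arbitrary fixed detuning. We prove that it is governed by one number ν, read off from the leading edge of the pulse, and that the two known strongly nonlinear regimes are the ends of a continuous family. The largest conversion produced by a single-peaked non-crossing pulse tends to a universal function C(ν), which takes every value from 1/3 to 1. The known one-third limit holds on an interval of detunings if and only if ν = ∞. For Gaussian and sine-power pulses we find the limiting distribution of the final yield over the field amplitude. At any fixed nonzero detuning these pulses convert almost all atoms for most large amplitudes, with no resonance crossing.*

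Photoassociation [1] and magnetic Feshbach resonances [2] are the standard means of binding ultracold atoms into molecules. For a condensate both are described, in the simplest approximation, by a pair of mean-field equations with quadratic nonlinearity [3], which also governs second-harmonic generation [4]. A basic question is how many atoms a strong field can convert, and whether it must be swept through the resonance to do so.

The general answer now available is due to Ishkhanyan, Joulakian and Suominen [5], who truncated an exact third-order equation and found two strong-coupling regimes. At large detuning the molecular probability follows an algebraic curve. From this they concluded that a non-crossing pulse converts at most one third of the atoms, and that a pulse of Rosen-Zener type returns the system to the atomic state. At small detuning the probability is an elliptic function with a heuristically chosen parameter.

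These approximations were later refined for the Rosen-Zener [6] and Demkov-Kunike [7] pulses, and it was noticed in [6] that the beginning of the interaction controls the small-detuning solution. Hamiltonian methods have been applied to slow resonance crossing [8,9], and optimal control has given the least pulse area needed for a prescribed conversion [10]. To our knowledge, the limit of infinite coupling at fixed detuning has not been determined. In linear two-state systems this limit depends on how the field is switched on [11,12], and we borrow from there the idea of isolating the front of the pulse. We obtain three results.

First, we find the sharp bound on conversion by single-peaked non-crossing pulses at ***any*** coupling strength.

Furthermore, we determine the strong-coupling limit for both crossing and non-crossing pulses. At constant detuning, the one-third limit is valid for fronts slower than exponential. For exponential fronts it is exceeded at all detunings outside a discrete set. For faster fronts the peak conversion tends to ***unity***, however large the fixed detuning. We also obtain the exact value of the constant chosen heuristically in [5,6].

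Finally, we show that after a symmetric pulse with fast edges the logarithm of the unconverted fraction is, in the limit, uniformly distributed as the field amplitude varies. Nearly complete conversion is then the typical outcome.

The model is

$$i\frac{da_1}{dt}=U(t)e^{-i\delta(t)}\bar a_1a_2,\qquad i\frac{da_2}{dt}=\frac{U(t)}{2}e^{i\delta(t)}a_1^2, \qquad (1)$$

with $|a_1|^2+2|a_2|^2=1$. We write $p=|a_2|^2$, so that $2p$ is the converted and $n=1-2p$ the unconverted fraction of atoms. The field acts on a finite or infinite interval $(t_-,t_+)$, and $p\to0$ as $t\to t_-$. The Rabi frequency and the detuning are $U=U_0f(t)$ and $\delta_t\equiv d\delta/dt=\delta_0g(t)$, where the shapes $f>0$ and $g$ are twice continuously differentiable. The symmetry $(a_1,a_2,\delta)\to(\bar a_1,-\bar a_2,-\delta)$ lets us take the initial detuning positive.

We use the pulse area $z=\int U\,dt$ as the independent variable and denote $d/dz$ by a prime. With $a=a_1$, $b=a_2e^{-i\delta}$ and $\Delta=\delta_t/U$,

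$$ia'=\bar ab,\qquad ib'=\Delta b+a^2/2. \qquad (2)$$

Hence $|n'|\le\sqrt2\,n$, and $a$ does not vanish. If the area converges at $t_-$, we put $z=0$ and $a=1$ there, and then $|b|\le z/2$. For two such solutions with detunings $\Delta$ and $\tilde\Delta$, the distance $D=|a-\tilde a|+|b-\tilde b|$ obeys

$$D'\le2D+\tfrac12z\,|\Delta-\tilde\Delta|, \qquad (3)$$

because the term $\Delta(b-\tilde b)$ changes only the phase of $b-\tilde b$.

The usual reduction to one degree of freedom (see, e.g., [8,9]) is made by putting $b\bar a/a=-x+iy$. Then $p=x^2+y^2$ and

$$x'=-(\Delta+2x)y,\qquad y'=(\Delta+2x)x-n/2,\qquad n'=2ny. \qquad (4)$$

These are Hamilton's equations $x'=-\frac12\partial_yH$, $y'=\frac12\partial_xH$, where

$$H=\Delta p-xn,\qquad H'=\Delta'p. \qquad (5)$$

We begin with arbitrary coupling. For $\Delta\ge0$ the function $h(r)=\Delta r^2-r+2r^3$ is convex on $r\ge0$ and has its minimum at

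$$x_0=(\sigma-\Delta)/6,\qquad \sigma=\sqrt{\Delta^2+6}. \qquad (6)$$

The point $(x_0,0)$ is the instantaneous equilibrium, and $p=x_0^2\le1/6$ is the large-detuning solution of [5]. Since $x\le\sqrt p$, we have $H\ge h(\sqrt p)$. Therefore $p\le R^2$, where the envelope $R\ge x_0$ is defined by $h(R)=H$. Where $R>x_0$, equation (5) gives

$$R'=-\Delta'\,\frac{R^2-p}{\partial_rh(R)}. \qquad (7)$$

So $R$ moves oppositely to $\Delta$. The same is true of $x_0$, and hence the monotonicity persists through points where $R=x_0$.

Call a non-crossing pulse *single-peaked* if $\Delta$ is nonincreasing up to some instant, where it equals $\Delta_m>0$, and nondecreasing afterwards. The envelope is then largest at that instant.

For such a pulse $H\to0$ at $t_-$. This is clear if $\Delta$ is bounded there. If $\Delta\to\infty$, integrating $(H/\Delta)'=-xn(1/\Delta)'$ shows that $|H|$ does not exceed the largest earlier value of $|x|$, which tends to zero. By (5), $H\le0$ at the peak, and solving $h(R)\le0$ we find that ***every single-peaked non-crossing pulse obeys, at all times,***

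$$2p\le\tfrac18\left(\sqrt{\Delta_m^2+8}-\Delta_m\right)^2. \qquad (8)$$

A rectangular pulse of sufficient length attains this bound, since it has $H\equiv0$ and $p'^2=p(n^2-\Delta_m^2p)$. Thus the one-third limit holds for all single-peaked pulses with a given $\Delta_m$ precisely when $\Delta_m\ge\sqrt{8/3}$. At stronger coupling it must depend on the shape.

We now let $U_0\to\infty$ at fixed detuning. We assume that on some initial interval, called the *front*, the ratio $U/\delta_t$ increases from zero and the rate $k$ defined below is monotone:

$$k(t)=\frac1U\frac{d}{dt}\frac{U}{\delta_t}=\Big(\frac1\Delta\Big)',\qquad \nu=\lim_{t\to t_-}\frac1{k(t)}\in[0,\infty]. \qquad (9)$$

After the front the detuning may cross the resonance. Neither $k(t)$ nor $\nu$ depends on $U_0$, and $\nu$ is proportional to $\delta_0$. The usual models fall into three classes:

- $\nu=\infty$ for the Landau-Zener and Nikitin models, and for a Lorentzian pulse with constant detuning.
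- $\nu=2\delta_0$ for the Rosen-Zener ($f=\operatorname{sech}t$, $g=2$) and first Demkov-Kunike ($f=\operatorname{sech}t$, $g=-2\tanh t$) models.
- $\nu=0$ for $f=e^{-t^2}$ and for $f=\sin^mt$ on $(0,\pi)$, $m>0$, with constant detuning.

For finite $\nu$, let $p_\nu(z)$ be the probability obtained from (2) with $\Delta=\nu/z$, $a(0)=1$, $b(0)=0$. This *front problem* is system (1) with $U=e^t$ and $\delta_t=\nu$. Define

$$W(\nu)=\nu\int_0^\infty\frac{p_\nu(z)}{z^2}\,dz,\qquad W(\infty)=W_0\equiv\sqrt{2/27}. \qquad (10)$$

By (5), $-W(\nu)$ is the final value of $H$ in the front problem. Since $W_0$ is the maximum of $xn$, we have $0\le W\le W_0$. We shall prove that, ***uniformly on every compact interval $I\subset(t_-,t_+)$,***

$$\lim_{U_0\to\infty}H=-W(\nu). \qquad (11)$$

Suppose first that $\nu<\infty$. Then the area $z=\int k^{-1}d(1/\Delta)$ converges at $t_-$, and $z\Delta\to\nu$ there. As a function of $t$, the product $z\Delta$ is independent of $U_0$. A fixed interval $0<z\le z_1$ shrinks to $t_-$ as $U_0\to\infty$, so $z\Delta\to\nu$ uniformly on it. By (3), $H(z_1)$ tends to its value in the front problem, which is within $\nu/(2z_1)$ of $-W$.

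Between $z_1$ and any point of $I$, $H$ changes by at most half the total variation of $\Delta$. This variation is at most $\Delta(z_1)+O(1/U_0)$, which tends to $\nu/z_1$. Letting $z_1\to\infty$ proves (11) for finite $\nu$.

For $\nu=\infty$ we need an adiabatic estimate that is uniform in $U_0$. Consider an initial part of a front on which $k\le\varepsilon\le1/50$. Put $\xi=x-x_0$, $d^2=\xi^2+y^2$ and $E=H-h(x_0)$. Equations (4)-(6) give

$$E=(\sigma+2\xi)d^2-4x_0y^2,\qquad E'=\Delta'(2x_0\xi+d^2),\qquad y'=\sigma\xi+3\xi^2+y^2. \qquad (12)$$

We remove the term linear in $\xi$ as in the standard construction of an improved adiabatic invariant [13]. Let $c=\Delta/\sigma$ and $\mu=-2x_0\Delta'/\sigma^2$. Using $\sigma'=c\Delta'$ and $6x_0=(1-c)\sigma$, we get

$$\Big(\frac E\sigma+\mu y\Big)'=\mu'y+\frac{\Delta'}{\sigma^2}\left[4x_0(1+c)y^2-2c\,\xi d^2\right]\le\mu'y+\frac{2|\sigma'|}{\sigma^2}d^3. \qquad (13)$$

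Here $\mu=kq$, where

$$q^2=\frac{2c^4(1-c)}{3(1+c)}\le\frac{c^3(1-c)}3\le\Big(\frac3{16}\Big)^2.$$

The function $q(c)$ has a single maximum, and $c$ and $k$ are monotone. Hence the maximum of $\mu$ plus its total variation is at most $3\varepsilon/4$. Also $\sigma\ge\sqrt6$, and (12) gives $E/\sigma\ge d^2(1/3-2d/\sqrt6)$.

Integrate (13) from $t_-$, where $d\to0$, to any instant at which $d$ equals its running maximum. This yields $d\,(1/3-4d/\sqrt6)\le3\varepsilon/4$. The bracket exceeds $1/6$ while $d\le1/10$. By continuity $d$ never reaches $1/10$, and

$$d\le9\varepsilon/2. \qquad (14)$$

If $\nu=\infty$, then $k\le\varepsilon$ up to an instant that is independent of $U_0$. At that instant $\Delta=O(1/U_0)$, so $H=-W_0+O(\varepsilon^2)+O(1/U_0)$. From there to any point of $I$, $H$ changes by $O(1/U_0)$. Since $\varepsilon$ is arbitrary, (11) is proved.

On $I$ we have $\Delta\to0$. Over bounded intervals of $z$ the motion therefore approaches a solution of (4) with $\Delta=0$ and $xn=W$, for which $p'^2=p(1-2p)^2-W^2$. For $0<W<W_0$ this is, up to a shift of $z$, the periodic function [4]

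$$p=p_1+(p_2-p_1)\operatorname{sn}^2\!\Big(\sqrt{p_3-p_1}\,z;\ \frac{p_2-p_1}{p_3-p_1}\Big), \qquad (15)$$

where $p_1<p_2<p_3$ are the roots of the cubic. For $W=W_0$ it is the constant $1/6$. For $W=0$ either $n=0$, or $x=0$ and $y'=-n/2$, so that $n$ falls below any given positive level within a bounded area. Since the area of $I$ grows without bound, we arrive at the principal result:

$$\lim_{U_0\to\infty}\max_{t\in I}2p=C(\nu),\qquad C(1-C)^2=2W(\nu)^2,\quad \tfrac13\le C\le1. \qquad (16)$$

For a single-peaked non-crossing pulse, (11) shows that $2R^2\to C$ at the peak, where the envelope is largest. Thus ***$C(\nu)$ is the limit of the largest conversion over the entire pulse***, both edges included.

Let us examine this function. By (3), $p_\nu$ is continuous in $\nu$, and it is bounded by $\min(z^2/4,1/2)$. Dominated convergence shows that $W$ and $C$ are continuous, with $C(0)=1$. Applying (14) to the front problem, where $k=1/\nu$, gives $C=1/3+O(1/\nu)$. Hence $C$ takes every value in $[1/3,1]$, and (15) connects the two regimes of [5].

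As $\nu\to0$, $p_\nu$ tends to the resonant solution $\frac12\tanh^2(z/\sqrt2)$. Summing the residues at $s=i\pi(j+\frac12)$ gives $\int_0^\infty s^{-2}\tanh^2s\,ds=14\zeta(3)/\pi^2$, where $\zeta$ is the Riemann zeta function. Therefore $W/\nu\to7\zeta(3)/(\sqrt2\pi^2)$, and

$$C(\nu)=1-\frac{7\zeta(3)}{\pi^2}\,\nu+o(\nu). \qquad (17)$$

For the Rosen-Zener model the maximal probability is thus $1/2-0.8525\ldots\delta_0+o(\delta_0)$. The coefficient proposed in [5,6] was $2^{-1/4}=0.8408\ldots$

The envelope of the front problem increases to $\sqrt{C/2}$, so $p_\nu\le\min(z^2/4,C/2)$. Substitution in (10) gives $W\le\nu\sqrt{C/2}$, that is,

$$C(\nu)\ge1-\nu. \qquad (18)$$

In particular, $C>1/3$ for $\nu<2/3$. We now extend this strict inequality by analyticity.

The equality $C=1/3$ means that the solution of the front problem tends to $(1/\sqrt6,0)$ as $z\to\infty$. To construct a solution of (4) with $\Delta=\nu/z$ that has this limit, put

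$$\kappa=\Delta+2x_0,\qquad \omega=\sqrt{\sigma\kappa},\qquad w_\pm=\sqrt\sigma\,\xi\pm i\sqrt\kappa\,(y+x_0'/\kappa).$$

Then $w_\pm'=\pm i\omega w_\pm+N_\pm$. Here $N_\pm$ are quadratic polynomials in $w_+,w_-$ whose constant, linear and quadratic coefficients are $O(z^{-3})$, $O(z^{-2})$ and $O(1)$, respectively. For $\nu$ in a small complex neighbourhood of any positive value, $|\operatorname{Im}\omega|\le1/z$ at large $z$. The kernel of the equation

$$w_\pm(z)=-\int_z^\infty\exp\Big(\mp i\int_z^s\omega\Big)N_\pm\,ds \qquad (19)$$

is then bounded by $s/z$. Choosing first $A$ and then $z_0$ large, we find that (19) is a contraction on the ball $\sup_{z\ge z_0}z^2|w_\pm|\le A$, with constant $O(1/z_0)$. Its fixed point gives a solution $(x_*,y_*)$ that is analytic in $\nu$ and real for real $\nu$.

No other real solution has the same limit. Indeed, the deviation from $(x_*,y_*)$ is governed by the Hamiltonian $\tilde H$ formed by the quadratic and cubic Taylor terms of $H$ at that point. For small deviations, $\tilde H$ is comparable to the square of the deviation. Its coefficients have derivatives $O(z^{-2})$, so $\tilde H'=O(z^{-2})\tilde H$. Thus $\tilde H$ cannot tend to zero unless it vanishes identically.

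The solution of the front problem is also analytic in $\nu$. For small $z$ and $|\operatorname{Im}\nu|<1/2$, this follows by iterating

$$a=1-i\int_0^z\bar ab\,ds,\qquad b=-\frac i2\int_0^z(s/z)^{i\nu}a^2\,ds$$

together with the conjugate equations, treating $\bar a,\bar b$ as independent unknowns. For larger $z$ it follows from analytic dependence on parameters.

Locally, then, the set where $C=1/3$ is the zero set of a real-analytic function of $\nu$, namely the squared distance between the two solutions at $z_0$. Its accumulation points form a subset of $(0,\infty)$ that is both open and closed. By (18) this subset is not the whole half-line, so it is empty.

We thus obtain the following classification for single-peaked non-crossing pulses. ***In the strong-coupling limit the one-third bound holds at every $\delta_0>0$ if $\nu=\infty$, on at most a discrete set of $\delta_0$ if $0<\nu<\infty$, and at no $\delta_0$ if $\nu=0$.***

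Consider now the population left after the pulse. Let $s=\int_{t_-}^tf\,dt$ range over a finite interval $(0,S)$, and put $\chi(s)=\delta_t/f$. Then $\Delta=\chi(z/U_0)/U_0$, and the total area is $Z=SU_0$. We assume that $\chi(S-s)=\pm\chi(s)$ and that, as $s\to0$,

$$\chi>0,\qquad s\chi_s/\chi\to-\alpha\quad(0<\alpha\le1),\qquad s^2\chi_{ss}/\chi=O(1), \qquad (20)$$

where the index $s$ denotes differentiation. The Gaussian, Rosen-Zener and Demkov-Kunike pulses have $\alpha=1$, and $\sin^mt$ has $\alpha=m/(m+1)$.

Let $U_0$ be uniformly distributed on $[V,V+\Lambda]$, with $\Lambda\le V$. Put $\gamma=\chi(1/V)/V$, which is the value of $\Delta$ at unit area when $U_0=V$, and $L=\ln(1/\gamma)$. We shall prove that ***whenever $\gamma\to0$ and $\Lambda/L\to\infty$,***

$$\operatorname{Prob}\{\,1-2p(t_+)>\gamma^\theta\,\}\to\theta,\qquad0<\theta<1. \qquad (21)$$

The parameter $\delta_0$ may vary along this limit. Below, $K$ denotes constants that depend only on the shapes $f$ and $g$, and $\asymp$ denotes equality up to such factors.

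Put $\beta=\alpha/2$, $\ell=\sqrt L$ and $u=\min(z,Z-z)$. Integrating the logarithmic derivative in (20) gives $\Delta(1)\asymp\gamma$ throughout the amplitude window. For $j=0,1,2$ it also gives

$$|\Delta^{(j)}|\le K\gamma u^{-\beta-j}\quad(u\ge1),\qquad|\Delta^{(j)}|\le K\gamma z^{-3/2-j}\quad(z\le1). \qquad (22)$$

We first locate the trajectory. Define

$$G=x+\Delta/2,\qquad Q=nG=\Delta/2-H,\qquad Q'=n\Delta'/2. \qquad (23)$$

By (3) and (22), on any fixed interval $[0,z_1]$ the solution is within $O(\gamma)$ of the resonant one. For small $\gamma$ it follows that $p>1/6$ on $[1,z_1]$, and there

$$K\gamma\ge Q=\frac\Delta2+\int_0^z|\Delta'|\,p\,dz\ge\frac{\Delta(1)}6.$$

Between $z_1$ and $Z-\ell$, $Q$ changes by at most $K\gamma(z_1^{-\beta}+\ell^{-\beta})$. Taking $z_1$ to be a large constant, we obtain $Q\asymp\gamma$ on the whole interval $1\le z\le Z-\ell$.

Next we introduce a phase for this motion. Put $M=G-n$ and $\rho=G+n=\sqrt{M^2+4Q}$. Then

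$$y^2=\tfrac12-\tfrac n2-\left(G-\tfrac\Delta2\right)^2,\qquad M'=-2y\rho+\Delta'/2. \qquad (24)$$

The trajectory stays near the closed curve formed by $y^2=1/2-M^2$ for $M\ge0$ and $y^2=(1+M)/2$ for $M\le0$. Apart from the two saddle points at $M=0$, this curve is smooth and the resonant flow runs along it with nonzero speed.

Choose a smooth cyclic coordinate $\varphi(M,y)$ that increases along the curve and equals $\pm M+\text{const}$ for $|M|\le1/10$. We count $\varphi$ continuously over successive circuits. The state is determined by $\varphi,Q,\Delta$, and $\varphi'=\Phi(\varphi,Q,\Delta,\Delta_1)$, where $\Delta_1\equiv\Delta'$.

Near the saddles $\Phi=2|y|\rho\pm\Delta_1/2$, with $|y|>1/2$ and $|\Delta_1|\le K\gamma\ll\rho$. Elsewhere all the functions are smooth and $\Phi\asymp1$. Since $n=(\rho-M)/2$ and $\partial_Q\rho=2/\rho$ at fixed $M$, we have everywhere

$$\Phi\asymp\rho\ge n,\qquad|\partial_Q\Phi|+|\partial_Qn|\le K/\rho, \qquad (25)$$

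while the derivatives of $\Phi$ and $n$ with respect to $\Delta$ and $\Delta_1$ are bounded. Integration over $M$ shows that one circuit takes an area $\asymp L$ and contributes at most $K$ to $\gamma\int\rho^{-2}dz$. Consequently

$$\gamma\int_1^z\rho^{-2}dz\le Kz/L. \qquad (26)$$

For $z\ge L/8$ this follows by counting circuits. For $z\le L/8$ it follows from $\rho\ge n\ge e^{-\sqrt2z}$, which gives $\gamma\rho^{-2}\le\gamma^{1/2}$.

The essential step is to control how the phase depends on the amplitude. Take $\varphi$ as the independent variable, and let a dot denote $U_0\,\partial/\partial U_0$ at fixed $\varphi$. Then

$$\dot\Delta=(\dot z-z)\Delta'-\Delta,\qquad\dot\Delta_1=(\dot z-z)\Delta''-2\Delta'.$$

Differentiating $dz/d\varphi=1/\Phi$ and $dQ/d\varphi=n\Delta_1/(2\Phi)$ and using (25), we get

$$|(\dot z)'|\le\frac K{\rho^2}\left(|\dot Q|+|\dot\Delta|+|\dot\Delta_1|\right),\qquad|(\dot Q)'|\le K\Big(|\dot\Delta_1|+|\Delta'||\dot\Delta|+\frac{|\Delta'|}{\rho}|\dot Q|\Big). \qquad (27)$$

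At $z=1$ both $\dot z$ and $\dot Q$ are $O(\gamma)$. This follows from (3) and (22), applied to two neighbouring amplitudes, because $\Phi\asymp1$ there.

As long as $|\dot z|\le z$, estimate (22) gives $|\dot\Delta|\le K\gamma zu^{-1-\beta}$ and $|\dot\Delta_1|\le K\gamma zu^{-2-\beta}$. Since $\int|\Delta'|\rho^{-1}dz\le K\gamma^{1/2}$, Gronwall's inequality and (27) yield

$$|\dot Q|\le K\gamma\,(1+zu^{-1-\beta}),\qquad|(\dot z)'|\le K\gamma\rho^{-2}(1+zu^{-1-\beta}).$$

In the first half of the pulse the bracket is at most 2, and (26) applies. In the second half we divide the integral of the extra term into intervals of length $L$, each of which meets a bounded number of circuits. This term contributes at most $KZ\sum_{j\ge0}(\ell+jL)^{-1-\beta}\le KZ/\ell$. Hence $|\dot z|\le Kz/\ell$. For large $\ell$ this is stronger than the assumed bound, so by continuity it holds up to $z=Z-\ell$.

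Let $\psi$ be the value of $\varphi$ at $z=Z-\ell$. Differentiating this relation with respect to $U_0$ gives

$$\frac{d\psi}{dZ}=\Phi\left(1-\frac{\dot z}Z\right)=\Phi\,[1+O(1/\ell)]. \qquad (28)$$

Thus, as the total area increases, the state at $Z-\ell$ runs around the closed curve at asymptotically the same speed as it does during a single pulse.

Each circuit contains four stretches on which $\ell\gamma^{1/2}\le|M|\le1/\ell$. On them $\Phi=\sqrt2\,|M|\,[1+o(1)]$, so $\ln|M|$ changes with $Z$ at the rate $\pm\sqrt2+o(1)$. The rest of the circuit takes an area $O(\ln\ell)$. On the two stretches with $M<0$ we have $n\asymp|M|$, and on the two with $M>0$ we have $n=Q/G\asymp\gamma/M$.

A circuit therefore takes the area $\sqrt2L\,[1+o(1)]$, and over it $\ln n/\ln\gamma$ is asymptotically uniform on $[0,1]$. The number of circuits in the amplitude window tends to infinity, because $\Lambda/L\to\infty$. Finally, over the remaining area $\ell$ of the pulse, $\ln n$ changes by at most $\sqrt2\,\ell=o(L)$. This proves (21).

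For $f=\sin^mt$ with constant detuning $\delta_0$, we have $\gamma\asymp\delta_0V^{-1/(m+1)}$. The median unconverted fraction is then $V^{-1/(2m+2)+o(1)}$ at every fixed $\delta_0>0$. For the Gaussian, $\gamma\sim\delta_0/(2\sqrt{\ln V})$, and the median is $(\ln V)^{-1/4+o(1)}$, which tends to zero very slowly. In both cases the fraction of amplitudes giving a final conversion below any fixed level less than one tends to zero, whereas the large-detuning solution of [5] predicts a return to the atomic state. For the Rosen-Zener and Demkov-Kunike pulses $\gamma\sim2\delta_0$. At small detuning they obey the same law (21), although only the second crosses the resonance.

Thus, the strong-coupling behaviour of two-mode association is selected by the front of the pulse through the number $\nu$. The oscillatory and non-oscillatory regimes are the limits $\nu\to0$ and $\nu\to\infty$ of the single solution (15). The one-third limit is replaced by the sharp bound (8) at finite coupling and by the function $C(\nu)$ at infinite coupling. For symmetric pulses with fast edges, the final yield follows the law (21).

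Several questions remain. We have not shown that $C$ is monotone, or that the discrete set on which $C=1/3$ is empty. At large $\nu$ we have proved only $C-1/3=O(1/\nu)$, and the plots in [5,6] suggest that the true excess is much smaller. All the results concern the lossless mean-field system (1). Losses, collisional shifts and quantum fluctuations will restrict the usable field strengths, and they require a separate treatment.
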